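\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{Exotic symplectic manifolds from circle actions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Maydanskiy. For even $n\geq2$, the cotangent bundle of $S^{n+1}$ with an $n$-handle attached carries an exotic Liouville structure, which has no closed exact Lagrangian submanifolds and whose Lefschetz thimbles have zero wrapped Floer cohomology. Our example comes from an affine hypersurface with a circle action of non-zero Maslov index. We show that its symplectic cohomology vanishes by comparing the actions and indices of the periodic orbits of a single Hamiltonian flow. No Floer differential has to be computed.
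\end{abstract}

\maketitle

\section{Introduction.}

The subject of this paper is a pair of Liouville domains which agree as smooth manifolds and differ as symplectic ones. We give a new proof of the following result, the main theorem of \cite{May}. Floer cohomology is taken with $\ZZ/2$ coefficients throughout.

\begin{thm}\label{main}
For every even $n\geq 2$ there are Liouville domains $W_0$ and $W_1$ of dimension $2n+2$ such that:
\begin{itemize}
\item $W_0$ and $W_1$ are the same smooth manifold, namely the disc cotangent bundle $D^*S^{n+1}$ with one $n$-handle attached.
\item Both are total spaces of Lefschetz fibrations over the disc. Every thimble $\Delta$ in $W_0$ has $HW(\Delta,\Delta)\neq0$, while $HW(\Delta,\Delta')=0$ for all thimbles $\Delta,\Delta'$ in $W_1$.
\item There is an exact Lagrangian $S^{n+1}$ in $W_0$, and no closed exact Lagrangian submanifold in $W_1$.
\end{itemize}
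\end{thm}

The proof in \cite{May} computes ranks of Floer groups from two exact triangles, one in the fiber and one in the Fukaya category of the fibration. It then excludes closed Lagrangians with a spectral sequence of Fukaya, Seidel and Smith. This method was developed further in \cite{MS} and \cite{AS}. A second route uses Legendrian surgery \cite{BEE} or flexible Weinstein structures \cite{CE}. There the vanishing of symplectic cohomology rests on the surgery formula of \cite{BEE} or on an $h$-principle \cite{MuSi}.

We use no exact triangle, generation result, surgery formula or $h$-principle. Apart from the definitions, we need from Floer theory only the formal properties listed in Section \ref{secFloer}. We work with the hypersurfaces
\[
X_k=\{x^ky+\tfrac12(z_1^2+\dots+z_n^2)=1\}\subset\CC^{n+2},
\]
and build $W_0$ from $X_1$ and $W_1$ from $X_3$. The circle acts on $(x,y)$ with weights $(1,-k)$. This action has Maslov index $1-k$, and the flow of $\im z_1$ displaces every compact set on which the moment map is positive. Theorem \ref{criterion} says that these two facts force symplectic cohomology to vanish when $k\geq2$.

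The hypersurfaces are not new, and neither is the vanishing statement. The closest earlier work is that of Casals and Murphy, who prove with a calculus of Legendrian fronts that $X_k$ is flexible for $k\geq2$ \cite[Theorem 1.1]{CM}. Our contribution is the criterion and its use here. It was suggested by two older ideas: Seidel's use of circle actions to shift gradings \cite{Graded}, and the comparison of action and index by which Entov and Polterovich find a non-displaceable fiber of a moment map \cite{EP}.

Section \ref{secLef} collects the facts about Lefschetz fibrations that we need. In Section \ref{secConstr} we construct $W_0$ and $W_1$ and find their diffeomorphism type. Section \ref{secFloer} reviews symplectic cohomology and proves the vanishing criterion, and Section \ref{secDist} deduces Theorem \ref{main}. The last section compares our $W_1$ with the one in \cite{May}.

\section{Liouville domains and Lefschetz fibrations.}\label{secLef}

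For a Liouville domain $(M,\theta)$ we write $\omega=d\theta$, $Z$ for the Liouville field and $\hat M$ for the completion. The radial function $r\colon\hat M\to[0,\infty)$ satisfies $Zr=r$ and $M=\{r\leq1\}$. Deformation equivalent domains have exact symplectomorphic completions, and the Liouville flow shrinks any closed exact Lagrangian in $\hat M$ into $M$. So we are free to work up to deformation.

Let $P$ be a Weinstein domain of dimension $2n$ and let $\mathbf V=(V_1,\dots,V_m)$ be framed Lagrangian spheres in it. There is an exact Lefschetz fibration over the disc with fiber $P$ and vanishing cycles $\mathbf V$ \cite[Lemma 16.9]{Book}. We denote its total space, with corners rounded, by $|P;\mathbf V|$. Up to deformation it is $P\times D^2$ with Weinstein $(n+1)$-handles attached along lifts of the $V_i$. Every distinguished basis of vanishing paths gives such a description, and its thimbles are the cocores \cite[Section 8]{BEE}. We use two more standard facts.

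\begin{itemize}
\item[(L1)] Let $P'=P\natural D^*S^n$ be the boundary connected sum. Then $|P';\mathbf V|$ is deformation equivalent to $|P;\mathbf V|\natural(D^*S^n\times D^2)$, because the sum is made away from the handles. Adding the zero section $S^n$ to the vanishing cycles cancels the new summand, so that $|P';S^n,\mathbf V|$ is deformation equivalent to $|P;\mathbf V|$. This is the stabilization move of \cite[Section 1.2]{GP}.

\item[(L2)] Let $\phi\geq0$ be an exhausting strictly plurisubharmonic function and $\pi$ a holomorphic function on a complex manifold, and put $E=\{|\pi|\leq a,\ \phi\leq b\}$. Suppose that the critical points of $\pi|_E$ are interior and nondegenerate, with distinct critical values, and that the fibers of $\pi$ over $\{|\pi|\leq a\}$ are transverse to $\{\phi=b\}$. Then the large sublevel sets of
\[
\frac1{1-|\pi|^2/a^2}+\frac1{b-\phi}
\]
in the interior of $E$ are Stein domains deformation equivalent to some $|P;\mathbf V|$, with one vanishing cycle for each critical point \cite[Definition 1.4 and Section 6]{GP}.
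\end{itemize}

Fact (L2) only translates a given holomorphic fibration into symplectic language. The existence theorem of \cite{GP} is not used.

\section{The construction.}\label{secConstr}

\subsection{The hypersurfaces.}

Fix an even $n\geq2$ and an integer $k\geq1$. For $p=(x,y,z)\in\CC\times\CC\times\CC^n$ put
\[
f=x^ky+\tfrac12\textstyle\sum_j z_j^2,\qquad X_k=f^{-1}(1),\qquad \pi=x+y .
\]
We give $X_k$ the metric and the standard Liouville form of $\CC^{n+2}$. Since $|df|^2=|kx^{k-1}y|^2+|x|^{2k}+|z|^2$, on $X_k$ we have $1\leq|df|^{1+1/k}+\frac12|df|^2$. Hence $|df|\geq\frac12$ there, and $X_k$ is smooth.

The weighted Euler field $Y=(\frac{x}{k+1},\frac{y}{k+1},\frac z2)$ satisfies $df(Y)=f$. Its orthogonal projection $\tilde Y$ to $TX_k$ therefore differs from it by a vector of length $1/|df|\leq2$. Putting $a=3(k+1)$, we get
\begin{equation}\label{euler}
\begin{aligned}
\tilde Y|p|&\geq\tfrac{|p|}{k+1}-2>0&&\text{where }|p|\geq a,\\
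\tilde Y|\pi|&\geq\tfrac{|\pi|}{k+1}-2\sqrt2>0&&\text{where }|\pi|\geq a.
\end{aligned}
\end{equation}
The Liouville field of $X_k$ is the gradient of $|p|^2/4$, and is complete. So for any $R>a$ the set
\[
M_k=X_k\cap\{|p|\leq R\}
\]
is a Liouville domain with completion $X_k$. A unitary change of coordinates turns $X_1$ into the standard affine quadric, so $M_1$ is a disc cotangent bundle of $S^{n+1}$.

\begin{prop}\label{fibration}
$M_k$ is deformation equivalent to the total space $|P_k;\mathbf V_k|$ of a Lefschetz fibration with $k+1$ vanishing cycles.
\end{prop}

\begin{proof}
We apply (L2) to $\pi$ and $\phi=|p|^2$ on $X_k$, with $b=R^2$ large. The critical points of $\pi$ are given by $z=0$, $x=ky$ and $k^ky^{k+1}=1$. There are $k+1$ of them, and the critical values $(k+1)y$ are distinct and of modulus less than $a$. Near these points $(x,z)$ are coordinates in which $\pi=x+x^{-k}(1-\frac12\sum z_j^2)$, so the Hessian is diagonal and nondegenerate.

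Next, on $\{|\pi|\leq a\}$ consider $Y'=Y-\frac{\pi}{k+1}\partial_y$. It lies in $\ker d\pi$, and $df(Y')=1-\frac{\pi}{k+1}x^k$. The restriction of $df$ to $\ker d\pi$ has components $(k\pi x^{k-1}-(k+1)x^k)/\sqrt2$ and $z$. Once $|p|$ is large, its norm is thus at least a fixed positive multiple of $1+|x|^k$. The projection of $Y'$ to $\ker d\pi\cap\ker df$ then differs from $Y$ by a bounded vector, and so increases $|p|$. Hence the fibers are transverse to $\{|p|=R\}$ for large $R$.

It remains to compare the resulting domain with $M_k$. For $0\leq t\leq a^{-2}$ the function
\[
\Phi_t=\frac1{1-t|\pi|^2}+\frac1{R^2-|p|^2}
\]
is exhausting and strictly plurisubharmonic on the part of $X_k$ where both denominators are positive. We have
\[
\tilde Y\Phi_t=\frac{t\,\tilde Y|\pi|^2}{(1-t|\pi|^2)^2}+\frac{\tilde Y|p|^2}{(R^2-|p|^2)^2}.
\]
By \eqref{euler}, each numerator is positive wherever its denominator vanishes. By compactness, each term is bounded below and tends to $+\infty$ as its denominator tends to zero, uniformly in $t$. So there is a $C$ exceeding all critical values of all $\Phi_t$. The Stein domains $\{\Phi_t\leq C\}$ deform the domain in (L2), at $t=a^{-2}$, to $M_k$ with a slightly smaller radius, at $t=0$.
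\end{proof}

\subsection{The domains $W_0$ and $W_1$.}

We define
\[
W_0=|P_1\natural D^*S^n;\mathbf V_1|,\qquad W_1=|P_3\natural D^*S^n;\mathbf V_3|.
\]
These come with Lefschetz fibrations. By (L1), up to deformation,
\begin{equation}\label{sum}
W_0=M_1\natural(D^*S^n\times D^2),\qquad W_1=M_3\natural(D^*S^n\times D^2),
\end{equation}
and $W_1$ is a Liouville subdomain of a domain deformation equivalent to $M_3$.

\subsection{The diffeomorphism type.}

We view $X_k$ as a bundle of affine spaces, a description familiar in affine geometry \cite{DF}.

\begin{prop}\label{diffeo}
$M_k$ is diffeomorphic to $D^*S^{n+1}$ for odd $k$, and to $S^{n+1}\times D^{n+1}$ for even $k$.
\end{prop}

\begin{proof}
Since $n$ is even, there are unitary coordinates $(u,v)\in\CC^{n/2}\times\CC^{n/2}$ in which $\frac12\sum z_j^2=u\cdot v$. Put $w=(x^k,u)$. The equation of $X_k$ becomes $w\cdot(y,v)=1$, and its solutions are
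\[
w\neq0,\qquad (y,v)=\bar w/|w|^2+\eta,\qquad w\cdot\eta=0 .
\]
Write $(x,u)=(e^sx_0,e^{ks}u_0)$ with $(x_0,u_0)$ in the $(n+1)$-sphere $\Sigma=\{|w|=1\}$. This makes $X_k$ a vector bundle over $\Sigma$ with fiber coordinates $(s,\eta)$. The function
\[
|p|^2=e^{2s}|x_0|^2+e^{2ks}|u_0|^2+e^{-2ks}+|\eta|^2
\]
is convex and proper on each fiber, and is at most $3$ on the zero section. So $M_k$ is a disc bundle.

The map $(s,\eta)\mapsto isw+\bar\eta$ identifies our vector bundle with the pullback of $TS^{n+1}$ by $w\colon\Sigma\to S^{n+1}$, a map of degree $k$. Its clutching class is therefore $k\tau$, where $\tau\in\pi_n(SO(n+1))$ is the class of $TS^{n+1}$. Finally, $2\tau=0$. Indeed, $\tau$ is the image of a generator in the exact sequence
\[
\pi_{n+1}(SO(n+2))\to\pi_{n+1}(S^{n+1})\to\pi_n(SO(n+1)),
\]
and the first map sends the class of $TS^{n+2}$ to its Euler number $2$.
\end{proof}

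\section{Symplectic cohomology and circle actions.}\label{secFloer}

\subsection{Symplectic and wrapped Floer cohomology.}

We follow \cite{Biased} and \cite{Ritter}. A Hamiltonian $H$ has vector field $X_H$, defined by $\omega(\cdot,X_H)=dH$, and flow $\phi_H^t$. The action of a one-periodic orbit $\gamma$ is
\begin{equation}\label{action}
\mathcal A_H(\gamma)=\int_0^1H_t(\gamma(t))\,dt-\int\gamma^*\theta=\int_0^1(H_t-ZH_t)(\gamma(t))\,dt .
\end{equation}
Call $H\colon S^1\times\hat M\to\RR$ \emph{admissible} if outside a compact set it equals $\lambda r+\mathrm{const}$, where $\lambda>0$ is not the period of a Reeb orbit on $\partial M$. By Sard's theorem, the set of Reeb periods and the set of actions of $H$ have measure zero.

For nondegenerate admissible $H$, the Floer complex is generated by the one-periodic orbits. The differential does not decrease action, and neither does the continuation map from $H$ to $H'$ when $H\leq H'$. The direct limit of the groups $HF^*(H)$ is the symplectic cohomology $SH^*(M)$. It is a ring, and its unit lies in the image of every $HF^*(H)$.

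We also use the following formal properties \cite{Viterbo,Biased,Ritter}. The Lagrangians in them are exact, and either closed or with Legendrian boundary.

\begin{itemize}
\item[(F1)] If $SH^*(M)=0$, then the same holds for every Liouville subdomain of $M$. (Viterbo restriction is a unital ring map.)
\item[(F2)] If $SH^*(M)=0$, then $HW(L,L)=0$ for all $L$, and no $L$ is closed. ($HW(L,L)$ is a unital module over $SH^*(M)$, and equals $H^*(L)$ for closed $L$.)
\item[(F3)] $HW(L,L')$ is a unital module over $HW(L,L)$. If $L'$ is closed and both are oriented, it has Euler characteristic $\pm L\cdot L'$.
\end{itemize}

In \cite{May} a thimble is wrapped by rotating the base of the fibration. This gives the same groups as the Reeb flow; see \cite[Remark 3.1]{MS}, or the cofinality criterion for wrappings in \cite[Section 3]{GPS}.

\subsection{The action of the unit.}

From now on $M$ is connected, of dimension $2d$, and $T\hat M$ is symplectically trivialized. Floer cohomology is then graded by the Conley--Zehnder index, normalized so that the unit has degree zero.

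Recall that the \emph{mean index} is a continuous function $\rho$ on the universal cover of $Sp(2d)$ \cite{SZ,BG}. On loops it is twice the Maslov index. It differs from the Conley--Zehnder index by at most $d$, so orbits of degree zero have $|\rho|\leq2d$. There is a constant $D$ such that
\begin{equation}\label{quasi}
|\rho(\Psi\Psi')-\rho(\Psi)-\rho(\Psi')|\leq D\quad\text{for all }\Psi,\Psi'.
\end{equation}

Suppose that $SH^*(M)\neq0$, so that the unit is non-zero. For nondegenerate admissible $H$, let $c(H)$ be the largest $c$ such that the unit is represented by a degree zero cocycle of $H$ made of orbits of action at least $c$. This is the usual spectral number. From the definition and the continuation maps we get:
\begin{itemize}
\item[(C1)] $c(H+b)=c(H)+b$ for constants $b$, and $c(H)\leq c(H')$ if $H\leq H'$.
\end{itemize}
In particular $|c(H)-c(H')|\leq\sup|H-H'|$, so $c$ extends to all admissible $H$ and still satisfies (C1). Approximating $H$ in the $C^\infty$ topology and applying Arzel\`a--Ascoli, we also get:
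\begin{itemize}
\item[(C2)] $c(H)$ is the action of a one-periodic orbit of $H$ with $|\rho|\leq2d$.
\end{itemize}

A set is \emph{displaceable} if the time one map of some compactly supported Hamiltonian $G$ moves it off itself. We always take $G_t=0$ for $t$ near $0$ and $1$. The next lemma is a form of the energy-capacity inequality, and its proof is the standard one \cite{HZ,Schwarz,FS}.

\begin{lem}\label{energy}
Suppose that $SH^*(M)\neq0$. Let $K\colon\hat M\to\RR$ have compact support, displaced by $G$. Let $H$ be admissible and vanish on a set $\{r\leq r_1\}$ containing the supports of $K$ and $G$. Then $c(H+sK)\geq c(H)-2\max|G|$ for all $s\in\RR$.
\end{lem}

\begin{proof}
The flow of $H^s=H+sK+G_t\circ\phi_K^{-st}$ is $\phi_K^{st}\phi_G^t$ on $\{r\leq r_1\}$ and $\phi_H^t$ elsewhere. Since $\phi^1_G$ displaces $\supp K$, the maps $\phi_K^s\phi_G^1$ and $\phi_G^1$ have the same fixed points, and these lie outside $\supp K$. Let $p$ be one of them and $\gamma_s(t)=\phi_K^{st}\phi_G^t(p)$. As orbits are critical points of the action,
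\[
\frac{d}{ds}\mathcal A_{H^s}(\gamma_s)=\int_0^1(\partial_sH^s_t)(\gamma_s(t))\,dt=\int_0^1\frac{d}{dt}\big(tK(\phi_G^t(p))\big)\,dt=K(p)=0 .
\]
So the continuous function $s\mapsto c(H^s)$ takes values in a fixed set of measure zero, and is constant. The lemma follows because $|H^s-(H+sK)|\leq\max|G|$ for every $s$, including $s=0$.
\end{proof}

\subsection{A vanishing criterion.}

Let $S^1=\RR/\ZZ$ act on $M$ preserving $\theta$. The action extends to $\hat M$ and preserves $r$. If $\xi$ is its generator, then $\mu=\theta(\xi)$ satisfies $X_\mu=\xi$ and $Z\mu=\mu$. Linearizing the action along an orbit gives a loop in $Sp(2d)$. Its Maslov index $I$ is the same for all orbits, since $M$ is connected. At a fixed point, $I$ is the sum of the weights.

\begin{thm}\label{criterion}
If $I\neq0$ and every compact subset of $\{\mu>0\}$ is displaceable in $\hat M$, then $SH^*(M)=0$.
\end{thm}

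\begin{proof}
Suppose that $SH^*(M)\neq0$. We choose a Hamiltonian $F$ and bound $c(mF)$ from above and below, for large integers $m$, in incompatible ways.

\emph{The Hamiltonian.} Let $g\colon\RR\to[0,\infty)$ be smooth, zero on $(-\infty,1]$, with $g''>0$ on $(1,2)$ and $g''=0$ on $[2,\infty)$. Let $\chi\colon\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put
\[
F=g(r)-\chi(r)\mu,\qquad\text{so that}\qquad F-ZF=\big(g(r)-rg'(r)\big)+r\chi'(r)\mu .
\]
The term $g-rg'$ is negative and non-increasing for $r>1$. The term $r\chi'\mu$ is bounded and supported in $\{2\leq r\leq3\}$. After multiplying $g$ by a large constant we therefore have
\begin{equation}\label{negative}
\sup_{\{r\geq1+\epsilon\}}(F-ZF)<0\quad\text{for every }\epsilon>0 .
\end{equation}
We choose the constant generically, so that $mF$ is admissible for all positive integers $m$. The flow of $F$ preserves $r$, and on $M$ it is the inverse of the circle action.

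\emph{The upper bound.} Let $\rho(p,T)$ be the mean index of the path $D\phi_F^t(p)$, $0\leq t\leq T$. Fix an integer $T$ with $2|I|T\geq D+2$. On $M$ we have $\rho(p,T)=-2IT$. By continuity there is an $\epsilon>0$ such that $|\rho(p,T)+2IT|\leq1$ on the invariant set $N=\{r\leq1+\epsilon\}$. Cutting a trajectory into $j$ pieces of length $T$ and using \eqref{quasi}, we get
\[
|\rho(p,jT)|\geq j\,(2|I|T-1-D)\geq j\qquad\text{for all }p\in N .
\]
Take $m=jT$ with $j>2d$. Then the orbit of $mF$ provided by (C2) lies outside $N$. By \eqref{action} and \eqref{negative} there is a $\delta>0$, independent of $m$, such that
\begin{equation}\label{upper}
c(mF)\leq-2\delta m .
\end{equation}

\emph{The lower bound.} We have $F\geq0$ wherever $\mu\leq0$ or $r\geq3$, so $\{F\leq-\delta\}$ is a compact subset of $\{\mu>0\}$. Hence there is a smooth function $K\leq F+\delta$ with compact support in $\{\mu>0\}$. Let $G$ displace this support. Choose $r_1\geq3$ such that $\{r\leq r_1\}$ contains the supports of $K$ and $G$, and put $H=g(r-r_1)$. Then
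\[
mF+m\delta\geq H+mK .
\]
Indeed, $H=0$ on $\{r\leq r_1\}$, while elsewhere $K=0$ and $F\geq H\geq0$. By (C1) and Lemma \ref{energy},
\[
c(mF)\geq-\delta m+c(H)-2\max|G| .
\]
Neither $H$ nor $G$ depends on $m$, so this contradicts \eqref{upper} for large $m$.
\end{proof}

\section{Telling $W_0$ and $W_1$ apart.}\label{secDist}

\begin{prop}\label{vanishing}
$SH^*(M_k)=0$ for $k\geq2$.
\end{prop}

\begin{proof}
We check the hypotheses of Theorem \ref{criterion}. The complex bundle $TX_k$ is stably trivial, because $df$ trivializes the normal bundle. It has rank $n+1$ and $X_k\simeq S^{n+1}$, so it is trivial.

The action $\zeta\cdot(x,y,z)=(\zeta x,\zeta^{-k}y,z)$ of the unit circle preserves $M_k$ and $\theta$. Its moment map $\mu$ is a positive multiple of $|x|^2-k|y|^2$. At the fixed point $(0,0,\sqrt2,0,\dots,0)$ the tangent space is $\{dz_1=0\}$, with weights $1,-k,0,\dots,0$. So $I=1-k\neq0$.

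Let $A\subset\{\mu>0\}$ be compact, and choose $\kappa,b>0$ such that $|x|^2-k|y|^2\geq\kappa$ and $|z_1|\leq b$ on $A$. The Hamiltonian field of $h=-\im z_1$ on $X_k$ is the gradient of $\re z_1$. It has length at most $1$, so its flow is complete. The flow preserves $\im z_1$, and it preserves $\mu$ because $h$ is invariant under the circle. Along a trajectory starting in $A$ we thus have $|x|^2\geq\kappa$ and $|\im z_1|\leq b$. The function $\re z_1$ never decreases, and as long as it is at most $b$,
\[
\frac{d}{dt}\re z_1=1-\frac{|z_1|^2}{|df|^2}\geq\frac{|x|^{2k}}{|x|^{2k}+|z_1|^2}\geq\frac{\kappa^k}{\kappa^k+2b^2}.
\]
So after a finite time all of $A$ lies in $\{\re z_1>b\}$, which is disjoint from $A$. Cutting $h$ off away from the compact set swept out, we see that $A$ is displaceable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $D^*S^n\times D^2\cong S^n\times D^{n+2}$, each sum in \eqref{sum} attaches a trivial $n$-handle. By Proposition \ref{diffeo}, both $W_0$ and $W_1$ are diffeomorphic to $D^*S^{n+1}$ with such a handle.

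The domain $W_1$ is a Liouville subdomain of a deformation of $M_3$. By Proposition \ref{vanishing} and (F1), $SH^*(W_1)=0$. By (F2) and (F3), $W_1$ has no closed exact Lagrangians and $HW(\Delta,\Delta')=0$ for all thimbles.

By \eqref{sum}, the zero section of $M_1$ gives a Lagrangian sphere $S\subset W_0$. It is simply connected, hence exact, and $[S]\neq0$ in $H_{n+1}(W_0;\ZZ)$. Given a thimble $\Delta_1$ of $W_0$, complete it to a distinguished basis $\Delta_1,\Delta_2$, with vanishing cycles $V_1,V_2$. The handle description identifies $H_{n+1}(W_0;\ZZ)$ with the group of integer pairs $(m_1,m_2)$ such that $m_1[V_1]+m_2[V_2]=0$ in the homology of the fiber. Here $m_i$ is the intersection number with $\Delta_i$. As $n$ is even, $V_i\cdot V_i=\pm2$, and so $|m_1|=|m_2|$. Applied to $[S]$ this gives $S\cdot\Delta_1\neq0$. By (F3), $HW(\Delta_1,S)\neq0$ and therefore $HW(\Delta_1,\Delta_1)\neq0$.
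\end{proof}

\section{Extensions and the original example.}

The exotic domain constructed in \cite{May}, which we call $W_1'$, is not defined in the same way as our $W_1$. Its fiber is the $A_2$ Milnor fiber. Its two vanishing cycles are the matching spheres of two arcs which join the same pair of marked points and enclose the third. We close by outlining how it relates to $M_2$. Nothing above depends on these remarks.

\begin{rem}
For $k=2$ the fiber of $\pi$ over $t$ is $\{\frac12\sum z_j^2=x^3-tx^2+1\}$. As $t$ goes from $0$ to the positive critical value, one root of the cubic stays negative and the other two collide in the right half-plane. By the $\ZZ/3$ symmetry, the three vanishing cycles are the matching spheres over the sides of a triangle. A Hurwitz move replaces one side by an arc with the same ends as another side. These two arcs cannot be isotopic, since $M_2$ contains no closed exact Lagrangian. So they enclose the third vertex, and $W_1'$ is, up to deformation, a subdomain of $M_2$. Proposition \ref{vanishing} and (F1) then give $SH^*(W_1')=0$ as well. For $n=2$, Murphy and Siegel observed that $W_1'$ lies in a flexible domain \cite{MuSi}.
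\end{rem}

\begin{rem}
The same inclusion explains our choice of $k=3$. By Proposition \ref{diffeo}, $M_2$ embeds smoothly in $\RR^{2n+2}$, where every embedded $(n+1)$-sphere has trivial normal bundle \cite{Kervaire}. So a subdomain of $M_2$ can be diffeomorphic to $W_0$ only if $TS^{n+1}$ is trivial, that is, if $n=2$ or $6$. For other $n$, the diffeomorphism statement in Theorem \ref{main} needs an example other than $W_1'$. Compare the corrigendum to \cite{MS}.
\end{rem}

\end{document}
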